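\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\As}{\mathfrak{A}_s}
\newcommand{\Es}{\mathcal{E}_\sigma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\RO}{\mathcal{R}_\Omega}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Sharp rates for the fractional Cahn-Hilliard system]
{Sharp rates in the porous medium and fast-diffusion limits
of the fractional Cahn-Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

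\begin{abstract}
We consider the Cahn-Hilliard system with fractional Laplacians of orders
$s$ and $\sigma$, exterior Dirichlet conditions, and potential
$|u|^p/p-u^2/2$. As $\sigma\searrow0$, its solutions converge to those of the
fractional porous medium or fast-diffusion equation, for every $p>1$, every
$s\in(0,1)$ and every initial datum in the dual space $H^{-s}$. This answers a
question of Akagi, Schimperna and Segatti. We then find the optimal exponent
of convergence for bounded data in the whole range of $(s,p)$. The error is of
order $\sigma$ for fast diffusion. For porous media there are two further
regimes, caused by small oscillations and by a boundary layer. For the quartic
potential and $s<1/2$, the exact order is $\sigma|\log\sigma|$. In the boundary
layer regime, optimality refers to estimates that are uniform over open sets
with controlled boundary measure.
\end{abstract}

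\maketitle

\section{Introduction}

Given a bounded open set $\Omega\subset\RN$ with smooth boundary, orders
$s,\sigma\in(0,1)$ and an exponent $p\in(1,\infty)$, we put
$\beta(v)=|v|^{p-1}\sign v$ and study the system
\begin{alignat}{2}
 &\partial_t u+(-\Delta)^s w=0 &\quad&\text{in }\Omega\times(0,+\infty),\label{ch1}\\
 &w=(-\Delta)^\sigma u+\beta(u)-u &&\text{in }\Omega\times(0,+\infty),\label{ch2}\\
 &u(\cdot,0)=u_0\ \text{ in }\Omega,\qquad u=w=0 &&\text{in }\RN\setminus\Omega.\label{ch3}
\end{alignat}
At $\sigma=0$ the two linear terms in \eqref{ch2} cancel, and what remains is
\begin{equation}\label{pme}
 \partial_t u+(-\Delta)^s\beta(u)=0\quad\text{in }\Omega\times(0,+\infty).
\end{equation}
This is the fractional \emph{porous medium equation} if $p>2$ and the
fractional \emph{fast-diffusion equation} if $p<2$.

The system was introduced by Akagi, Schimperna and Segatti \cite{ASS}. They
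proved well-posedness for data of finite energy and, for $p>2$, obtained
\eqref{pme} as $\sigma\searrow0$ by compactness. For $p<2$ the energy need not
be bounded from below. In that case their convergence theorem requires
$p>2N/(N+2s)$ and concerns a \emph{modified} system, in which $-u$ is replaced
by $-\lambda_1(\sigma)u$, with $\lambda_1(\sigma)$ the first eigenvalue of
$(-\Delta)^\sigma$. They left open the convergence for the original system, as
well as the energy equality when $\sigma<s$.

Later work has mostly dealt with other aspects. In \cite{ASS2} the same
authors studied the long-time behavior and proved the energy equality at
positive times for dissipative $C^1$ nonlinearities; this covers $p>2$, but not
$p<2$. Existence for general kernels is the subject of \cite{DGL}, and
regularity and energy equalities for spectral operators can be found in
\cite{BGS}. Colli, Gilardi and Sprekels \cite{CGS} took the limit
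$\sigma\searrow0$ in a viscous system with spectral operators. Colli and Fukao
\cite{CF} derived local nonlinear diffusion equations, with error estimates,
from local Cahn-Hilliard systems with a vanishing interface coefficient. We do
not know of any previous error estimate for the passage from
\eqref{ch1}-\eqref{ch3} to \eqref{pme}.

\smallskip
Our first purpose is to remove the above restrictions. We show that the energy
is $(-C\sigma)$-convex in the dual Sobolev space in which the system is a
gradient flow. This gives the energy equality for all parameters, and leads to
the convergence of the unmodified system for all $p>1$ and all data in that
space.

Our second and main purpose is to find the speed of this convergence. For data
with $|u_0|\le1$ we prove that the error in the dual norm is at most of order
$\sigma^\alpha$, up to logarithms, where $\alpha=1$ if $p\le2$ and
\begin{equation}\label{alpha}
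 \alpha=\min\Big\{1,\ \frac{p}{2(p-2)},\ 1-\frac{(2s-1)(p-2)}{4s(p-1)}\Big\}
 \quad\text{if }p>2.
\end{equation}
Each entry is optimal in its range, in the sense of Theorem~\ref{th:rate}. The
first one is the size of $(-\Delta)^\sigma-I$ on smooth functions. The second
comes from oscillations so small that the degenerate diffusion does not damp
them quickly. The third comes from the jump at $\partial\Omega$ of the
restriction of $(-\Delta)^\sigma u-u$ to $\Omega$, which has infinite $H^s$
norm when $s\ge1/2$. For $p>2$, monotonicity alone gives only the exponent
$p/(2(p-1))$. To reach \eqref{alpha} we need a regularity estimate for bounded
sign-changing solutions of \eqref{pme}, which we obtain by combining the $L^1$
and $H^{-s}$ stability of the equation.

Several ideas are borrowed. Viewing nonlinear diffusion as a gradient flow in
a dual space is due to Br\'ezis \cite{B71}. The derivative of
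$(-\Delta)^\sigma$ at $\sigma=0$ is the logarithmic Laplacian of Chen and Weth
\cite{CW}, and uniform semiconvexity was used in \cite{CDKNP} to treat
fractional heat flows of vanishing order in $L^2$. Iterated difference
quotients are a familiar tool for the fractional $p$-Laplacian \cite{BL}. For
$L^1$ data, the optimal Sobolev regularity of \eqref{pme} in $\RN$ was found by
Gess and Sauer \cite{GS}; its order is below $2s/(p-1)$, which is not enough
here. Finally, the use of Taylor polynomials in Lemma~\ref{l:profile} is
reminiscent of \cite{DSV}.

\smallskip
Section~\ref{s:pre} collects notation and some estimates on
$(-\Delta)^\sigma-I$. The results are stated in Section~\ref{s:main}.
Well-posedness is treated in Section~\ref{s:wp}, convergence and upper bounds
in Section~\ref{s:lim}, and lower bounds in Section~\ref{s:low}.

\section{Notations and preliminaries}\label{s:pre}

\subsection{The functional framework}
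Let $d(x)=\operatorname{dist}(x,\RN\setminus\Omega)$. For $L\ge1$, we call $\OL$
the class of nonempty open sets $\Omega\subset B_L$ with smooth boundary, not
necessarily connected, such that
\begin{equation}\label{layer}
 |\{x\in\Omega: d(x)\le r\}|\le Lr\quad\text{for all }r>0.
\end{equation}
Every smooth bounded domain belongs to some $\OL$. We fix $T>0$ and
$\Omega\in\OL$, and set $Q=\Omega\times(0,T)$, $\Pi=\RN\times(0,T)$. Unless
otherwise stated, the constants $C,c>0$ and the meaning of ``small $\sigma$''
depend only on $N,s,p,T,L$ and on auxiliary exponents. We write
\[
 p'=\frac p{p-1},\qquad \kappa=\min\{1,2s\},\qquad \bs=\sigma|\log\sigma|,
 \qquad D_hv=v(\cdot+h)-v .
\]
We denote by $\rho_\ell=\ell^{-N}\rho(\cdot/\ell)$ a standard mollifier
supported in $B_{\ell/2}$. Differences, convolutions and Fourier transforms act
on $x$ only, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

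For $r\in(0,1)$ let $K_r(h)=|h|^{-N-2r}$. The operator $(-\Delta)^r$ has symbol
$|\xi|^{2r}$, and
\[
 (-\Delta)^rv=-C(r)\,\mathrm{p.v.}\!\int D_hv\,K_r(h)\dd h,\qquad
 C(r)=\frac{r4^r\,\Gamma(N/2+r)}{\pi^{N/2}\,\Gamma(1-r)},
\]
\[
 [v]_r^2:=\int|\xi|^{2r}|\hat v|^2\dd\xi=\frac{C(r)}2\int\|D_hv\|_2^2\,K_r(h)\dd h .
\]
If $z|\xi|\ge1$, the mean of $|e^{ih\cdot\xi}-1|^2$ over $\{z/2<|h|<z\}$ is at
least $c(N)$. Hence
\begin{equation}\label{tail}
 \int_{|\xi|\ge1/z}|\hat v|^2\dd\xi\le Cz^{-N}\int_{|h|<z}\|D_hv\|_2^2\dd h .
\end{equation}

Functions on $\Omega$ are extended by zero. As in \cite{ASS},
$\mathcal X_{r,0}$ is the space of $v\in H^r(\RN)$ vanishing outside $\Omega$,
with the Hilbert norm $[\,\cdot\,]_r$, and
$\mathfrak A_r:\mathcal X_{r,0}\to\mathcal X_{r,0}'$ is its Riesz map, that is,
the weak form of $(-\Delta)^r$. We abbreviate $V=\mathcal X_{s,0}$ and denote
by $\|\cdot\|_*$ the norm of $V'$. By Poincar\'e's inequality,
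$V\subset L^2(\Omega)\subset V'$ with constants depending only on $N,s,L$.

A partition of unity, inward translations and mollification show that
$C_c^\infty(\Omega)$ is dense in $V$ and in $V\cap L^{p'}(\Omega)$. In
particular, $V'$ is a space of distributions in $\Omega$. The energy spaces are
\[
 \Es=\mathcal X_{\sigma,0}\cap L^p(\Omega)\quad(0<\sigma<1),\qquad
 \mathcal E_0=V'\cap L^p(\Omega).
\]
For $p<2N/(N+2s)$ the space $L^p(\Omega)$ is not contained in $V'$, and we
shall rely on the following fact.

\begin{lemma}\label{l:dens}
If $v\in\mathcal E_0$ and $z\in V\cap L^{p'}(\Omega)$, then
$\langle v,z\rangle=\int vz$. Moreover, $C_c^\infty(\Omega)$ is dense in
$\mathcal E_0$.
\end{lemma}
\begin{proof}
The identity follows by approximating $z$ with test functions. Every continuous
functional on $\mathcal E_0$ has the form
$v\mapsto\langle v,z_1\rangle-\int vz_2$ with $z_1\in V$ and $z_2\in L^{p'}$.
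If it vanishes on test functions, then $z_1=z_2$, so it is zero.
\end{proof}

For $\delta\in(0,1]$ we use the cutoff $\chi_\delta=\min\{1,(d/\delta-1)_+\}$.

\begin{lemma}\label{l:cut}
For $f\in H^s(\RN)$ we have
\begin{equation}\label{cut1}
 \|\chi_\delta f\|_V^2\le C[f]_s^2
 +C\delta^{\kappa-2s}\log(2/\delta)\,\|f\|_{L^\infty(\Omega)}^2 .
\end{equation}
If $s<1/2$, there is $q<\infty$, depending only on $s$, such that
\begin{equation}\label{cut2}
 \|1_\Omega f\|_V\le C[f]_s+C\|f\|_{L^q(\Omega)} .
\end{equation}
\end{lemma}
\begin{proof}
We have $|D_h(\chi_\delta f)|\le|D_hf|+\|f\|_{L^\infty(\Omega)}|D_h\chi_\delta|$.
By \eqref{layer}, $\|\nabla\chi_\delta\|_1\le C$ and
$\|\nabla\chi_\delta\|_2^2\le C/\delta$, so
$\|D_h\chi_\delta\|_2^2\le C\min\{1,|h|,|h|^2/\delta\}$. Integration against
$K_s$ gives \eqref{cut1}. Similarly, \eqref{layer} and H\"older's inequality give
\[
 \|D_h(1_\Omega f)\|_2\le\|D_hf\|_2+C\min\{1,|h|\}^{1/2-1/q}\|f\|_{L^q(\Omega)},
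\]
and \eqref{cut2} follows if $1/2-1/q>s$.
\end{proof}

\subsection{The operator $(-\Delta)^\sigma-I$ as $\sigma\searrow0$}
We set
\[
 M_\sigma=(-\Delta)^\sigma-I,\qquad
 q_\sigma(v,z)=\int(|\xi|^{2\sigma}-1)\,\hat v\,\overline{\hat z}\dd\xi,\qquad
 q_\sigma(v)=q_\sigma(v,v),
\]
and $q_0=0$. The first lemma replaces the modification of the energy made in
\cite{ASS}.

\begin{lemma}\label{l:gard}
Let $\mu_\sigma(\xi)=(2+|\xi|)^{2\sigma}-1$. There is $\Lambda=\Lambda(N,s,L)$
such that
\begin{equation}\label{gard}
 q_\sigma(v)+\Lambda\sigma\|v\|_*^2\ge\frac16\int\mu_\sigma|\hat v|^2\dd\xi
 \quad\text{for all }\sigma\in(0,1),\ v\in\mathcal X_{\sigma,0}.
\end{equation}
\end{lemma}
\begin{proof}
For $|\xi|\ge2$ we have
$\mu_\sigma\le4^\sigma(|\xi|^{2\sigma}-1)+4^\sigma-1\le5(|\xi|^{2\sigma}-1)$.
For $|\xi|\le2$ we have
$\mu_\sigma+\big||\xi|^{2\sigma}-1\big|\le C\sigma(1+|\log|\xi||)$, which is
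integrable there. Thus
\[
 q_\sigma(v)\ge\frac15\int\mu_\sigma|\hat v|^2\dd\xi
 -C\sigma\sup_{|\xi|\le2}|\hat v(\xi)|^2 .
\]
Splitting $e^{-ix\cdot\xi}$ by means of $\chi_\delta$ and $1-\chi_\delta$, we
get $|\hat v(\xi)|\le C_\delta\|v\|_*+C\delta^{1/2}\|v\|_2$ for $|\xi|\le2$.
Since $\mu_\sigma\ge2\sigma\log(2+|\xi|)\ge\sigma$, a small $\delta$
independent of $\sigma$ gives \eqref{gard}.
\end{proof}

\begin{lemma}\label{l:M}
Let $q\in[1,\infty]$, $\theta,\ell\in(0,1]$ and $\sigma\le\theta/4$. Suppose
that $v$ vanishes for $|x|\ge L+1$ and that
\[
 \|v\|_{L^q(\Pi)}\le A,\qquad \|D_hv\|_{L^q(\Pi)}\le A(|h|/\ell)^\theta
 \quad\text{for }|h|\le\ell .
\]
Then $\|M_\sigma v\|_{L^q(Q)}\le C\sigma\ell^{-2\sigma}\log(2/\ell)A$.
\end{lemma}
\begin{proof}
For $x\in\Omega$,
\begin{align*}
 M_\sigma v={}&-C(\sigma)\int_{|h|<1}D_hv\,K_\sigma\dd h
 -C(\sigma)\int_{1<|h|<2L+1}v(\cdot+h)K_\sigma\dd h\\
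 &+\Big(\frac{C(\sigma)|\mathbb S^{N-1}|}{2\sigma}-1\Big)v .
\end{align*}
By the formula for $C(\sigma)$, all three coefficients are $O(\sigma)$. Apply
Minkowski's inequality, splitting the first integral at $|h|=\ell$.
\end{proof}

When $\sigma$ is small and $\sigma^n\le\ell\le1$ for a fixed $n$, the bound in
Lemma~\ref{l:M} is at most $C\bs A$. In the same range, the inequality
$\big||\xi|^{2\sigma}-1\big|\le2\sigma|\log|\xi||\,\langle\xi\rangle^{2\sigma}$
and the decay of $\hat\rho$ give
\begin{equation}\label{symb}
 [M_\sigma(\rho_\ell*v)]_s^2\le C\bs^2
 \int\langle\xi\rangle^{2s}(1+\ell|\xi|)^{-2}|\hat v|^2\dd\xi .
\end{equation}

\section{Assumptions and statement of main results}\label{s:main}

From now on, $s\in(0,1)$ and $p\in(1,\infty)$ are arbitrary. We treat
\eqref{pme} as the case $\sigma=0$ of the system. The energy is
\[
 \EE_\sigma(v)=\frac12q_\sigma(v)+\frac1p\|v\|_p^p\quad\text{for }v\in\Es,
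\]
and $+\infty$ on the rest of $V'$. For $\sigma>0$ it is the unmodified energy
of \cite{ASS}.

\begin{defi}\label{d:sol}
Let $\sigma\in[0,1)$ and $u_0\in V'$. A solution of problem $(P_\sigma)$ is a
pair $(u,w)$ such that
$u\in C([0,\infty);V')\cap W^{1,2}_{\rm loc}((0,\infty);V')$, $u(0)=u_0$, and,
for a.e.\ $t>0$, we have $u(t)\in\Es$, $w(t)\in V$,
$\partial_tu+\As w=0$ in $V'$, and
\begin{equation}\label{chem}
 w=\mathfrak A_\sigma u+\beta(u)-u\ \text{ in }\Es'\ \text{ if }\sigma>0,
 \qquad w=\beta(u)\ \text{ a.e. if }\sigma=0.
\end{equation}
\end{defi}

The weak solutions of \cite{ASS} are solutions in this sense.

\begin{theorem}[well-posedness and energy equality]\label{th:wp}
For every $\sigma\in[0,1)$ and $u_0\in V'$, problem $(P_\sigma)$ has a unique
solution $u(t)=S_\sigma(t)u_0$, and $S_\sigma(t)$ is Lipschitz on $V'$ with
constant $e^{\Lambda\sigma t}$. Moreover, $u\in C((0,\infty);\Es)$ and
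\begin{equation}\label{energy}
 \EE_\sigma(u(t))+\int_\tau^t\|w\|_V^2=\EE_\sigma(u(\tau))
 \quad\text{for }0<\tau\le t .
\end{equation}
If $u_0\in\Es$, both properties hold up to time zero.
\end{theorem}

\begin{theorem}[from Cahn-Hilliard to nonlinear diffusion]\label{th:lim}
Let $u_{0,\sigma}\to u_0$ in $V'$ as $\sigma\searrow0$. Let
$(u_\sigma,w_\sigma)$ and $(u,w)$ be the corresponding solutions of
$(P_\sigma)$ and $(P_0)$. Then, for every $\tau\in(0,T)$,
\begin{alignat*}{2}
 u_\sigma&\to u&\quad&\text{strongly in }
   C([0,T];V')\cap L^p(Q)\cap C([\tau,T];L^p(\Omega)),\\
 w_\sigma&\to\beta(u)&&\text{strongly in }L^2(\tau,T;V).
\end{alignat*}
If in addition $\sup_\sigma\EE_\sigma(u_{0,\sigma})<\infty$, then
$u_\sigma\to u$ weakly star in $L^\infty(0,T;L^p(\Omega))$ and weakly in
$W^{1,2}(0,T;V')$, and $w_\sigma\to\beta(u)$ weakly in $L^2(0,T;V)$.
\end{theorem}

To state the main result, we introduce the worst error over bounded data,
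\[
 \RO(\sigma)=\sup_{\|u_0\|_\infty\le1}\ \max_{0\le t\le T}
 \|S_\sigma(t)u_0-S_0(t)u_0\|_* ,
\]
and the threshold
\[
 p_s=4\ \text{ if }s\le1/2,\qquad p_s=2+s+\sqrt{s^2+4s}\ \text{ if }s\ge1/2 .
\]

\begin{theorem}[optimal rates]\label{th:rate}
The following estimates hold for small $\sigma$. The upper bounds are uniform
over $\Omega\in\OL$. In the lower bounds of {\rm(i)} and {\rm(ii)}, the
constant and the range of $\sigma$ may depend on $\Omega$.
\begin{itemize}
\item[(i)] If $p\le2$, or if $s<1/2$ and $p<4$, then
\[
 c\,\sigma\le\RO(\sigma)\le C\sigma .
\]
\item[(ii)] If $p>p_s$, or if $s<1/2$ and $p=4$, then
\[
 c\,(\sigma|\log\sigma|)^{\frac p{2(p-2)}}\le\RO(\sigma)
 \le C(\sigma|\log\sigma|)^{\frac p{2(p-2)}} .
\]
\item[(iii)] If $s\ge1/2$ and $2<p\le p_s$, then
\[
 \RO(\sigma)\le C\sigma^{\alpha}|\log\sigma|^3,\qquad
 \alpha=1-\frac{(2s-1)(p-2)}{4s(p-1)} .
\]
Moreover, for every $\omega>0$ there is $L$ such that
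$\sup_{\Omega\in\OL}\RO(\sigma)\ge\sigma^{\alpha+\omega}$ for all small $\sigma$.
\end{itemize}
\end{theorem}

\begin{remark}
The three cases cover all pairs $(s,p)$. Cases (i) and (ii) give the exact
order in every domain. In case (iii) we determine the exponent, but not the
logarithmic factor. If $s=1/2$ or $p=p_s$, this exponent is attained in every
domain, by Proposition~\ref{p:low}. In the rest of case (iii), our examples are
unions of balls, one of which shrinks with $\sigma$, and we do not know whether
the exponent is attained in a fixed smooth domain.
\end{remark}

\section{Existence, uniqueness and energy equality}\label{s:wp}

\subsection{Proof of Theorem \ref{th:wp}}
We use the following classical result
\cite[Theorem 3.6, Lemma 3.3, Proposition 3.12, Corollary 4.4]{B73}. Let
$\varphi\ge0$ be convex and lower semicontinuous, with dense domain in a
Hilbert space $H$, and let $\lambda\ge0$. For each $u_0\in H$, the inclusion
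$u'+\partial\varphi(u)\ni\lambda u$ has a unique solution in
$C([0,\infty);H)\cap W^{1,2}_{\rm loc}((0,\infty);H)$ starting from $u_0$. The
solution map has Lipschitz constant $e^{\lambda t}$. The function $\varphi(u)$
is locally absolutely continuous on $(0,\infty)$, and on $[0,\infty)$ if
$\varphi(u_0)<\infty$, with derivative $(\lambda u-u',u')_H$. If $\lambda=0$,
the implicit Euler scheme converges to $u$.

We take $H=V'$, $\lambda=\Lambda\sigma$ and
$\varphi_\sigma=\EE_\sigma+\frac{\Lambda\sigma}2\|\cdot\|_*^2$. For $\sigma>0$,
Lemma~\ref{l:gard} shows that $q_\sigma+\Lambda\sigma\|\cdot\|_*^2$ is the
square of an equivalent Hilbert norm on $\mathcal X_{\sigma,0}$. Hence, for all
$\sigma\in[0,1)$, the functional $\varphi_\sigma$ is convex and
$\varphi_\sigma\ge\varphi_0\ge0$. It is lower semicontinuous on $V'$, since
$\Es$ is reflexive.

The domain of $\varphi_\sigma$ is the vector space $\Es$, on which it is
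G\^ateaux differentiable. Thus, for $v\in\Es$ and $w\in V$, we have
$\As w+\Lambda\sigma v\in\partial\varphi_\sigma(v)$ if and only if
\[
 \langle z,w\rangle=q_\sigma(v,z)+\int_\Omega\beta(v)z\quad\text{for all }z\in\Es .
\]
This is \eqref{chem}; for $\sigma=0$ use Lemma~\ref{l:dens}. So $(P_\sigma)$ is
the inclusion $u'+\partial\varphi_\sigma(u)\ni\Lambda\sigma u$. Existence,
uniqueness, Lipschitz dependence and \eqref{energy} follow.

Finally, $\varphi_\sigma(u)$ is continuous, so $u$ is weakly continuous in
$\Es$. The quadratic part and the $L^p$ part of $\varphi_\sigma(u)$ are lower
semicontinuous in time and have a continuous sum. Both are therefore
continuous, and uniform convexity gives the strong continuity of $u$. \qed

\subsection{A priori estimates}
Taking the scalar product of the equation with $u$ in $V'$, we get
\begin{equation}\label{norm}
 \frac12\|u(t)\|_*^2+\int_0^t\big(q_\sigma(u)+\|u\|_p^p\big)=\frac12\|u_0\|_*^2 .
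\end{equation}
By \eqref{gard}, this gives $\int_0^T\varphi_\sigma(u)\le C\|u_0\|_*^2$.
Integrating \eqref{energy}, with $t=T$, with respect to $\tau$, we deduce
$\int_0^Tt\|w\|_V^2\le C\|u_0\|_*^2$. The Lipschitz bound, applied to time
translates of $u$, shows that $e^{-\Lambda t}\|w(t)\|_V$ is essentially
nonincreasing. Hence, uniformly in $\sigma$,
\begin{equation}\label{smooth}
 t\,\|w(t)\|_V\le C\|u_0\|_*\quad\text{for a.e. }t\in(0,T).
\end{equation}

For $\sigma=0$ we also have
\begin{equation}\label{max}
 \|S_0(t)u_0\|_\infty\le\|u_0\|_\infty .
\end{equation}
Indeed, consider an Euler step $v+\tau\As\beta(v)=g$ with $|g|\le M$. Testing
by $z=(\beta(v)-\beta(M))_+\in V\cap L^{p'}$ gives $\int(v-g)z\le0$, so
$v\le M$. Likewise $v\ge-M$.

\section{Singular limits}\label{s:lim}

\subsection{An error inequality}\label{ss:err}
Let $|u_0|\le1$, $u=S_0(\cdot)u_0$ and $u_\sigma=S_\sigma(\cdot)u_0$. This
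subsection also applies to any other bound on $|u_0|$, with constants depending
on it. By \eqref{max} and \eqref{energy}, $|u|\le1$ and
$\|w\|_{L^2(0,T;V)}\le C$, so $\|D_hw\|_{L^2(\Pi)}\le C|h|^s$. Since
$\beta^{-1}$ is H\"older continuous on bounded sets, for every $q<\infty$ there
is $\theta>0$ such that
\begin{equation}\label{basic}
 \|D_hu\|_{L^q(\Pi)}\le C|h|^\theta .
\end{equation}
Thus, for small $\sigma$, we have $u\in L^2(0,T;H^{2\sigma}(\RN))$, and by
Lemma~\ref{l:M} the function $f:=M_\sigma u$ satisfies
\begin{equation}\label{fq}
 \|f\|_{L^q(Q)}\le C_q\,\sigma .
\end{equation}
We set
\[
 e=u_\sigma-u,\qquad X=\max_{[0,T]}\|e\|_*,\qquad
 \DD=\iint_Q\big(\beta(u_\sigma)-\beta(u)\big)e .
\]
Subtracting the equations, we find
\[
 \frac12\frac{\rm d}{{\rm d}t}\|e\|_*^2+q_\sigma(e)
 +\int_\Omega\big(\beta(u_\sigma)-\beta(u)\big)e=-\int_\Omega fe .
\]
By \eqref{gard} it follows, for small $\sigma$, that
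\begin{equation}\label{err}
 X^2+\DD\le C\int_0^T\Big|\int_\Omega fe\Big|\dd t .
\end{equation}

{\bf Case $p\le2$.} Since $|u|\le1$, the integrand of $\DD$ is at least
$c\min\{e^2,|e|^p\}$. Young's inequality and \eqref{fq} give
\begin{equation}\label{fast}
 X^2\le C\iint_Q\big(f^2+|f|^{p'}\big)\le C\sigma^2 .
\end{equation}

{\bf Case $p>2$.} Now
\begin{equation}\label{mono}
 \big(\beta(a)-\beta(b)\big)(a-b)\ge c(|a|+|b|)^{p-2}(a-b)^2\ge c|a-b|^p .
\end{equation}
Hence \eqref{err} and Young's inequality give, for every splitting $f=f_1+f_2$
in $Q$,
\begin{equation}\label{split}
 X^2\le C\|f_1\|_{L^1(0,T;V)}^2+C\|f_2\|_{L^{p'}(Q)}^{p'} .
\end{equation}
The choice $f_1=0$ already yields $X\le C\sigma^{p'/2}$.

\subsection{Proof of Theorem \ref{th:lim}}
We have just shown that $S_\sigma(\cdot)z\to S_0(\cdot)z$ in $C([0,T];V')$ for
bounded $z$. Such $z$ are dense in $V'$, and the maps $S_\sigma(t)$ are
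uniformly Lipschitz. Hence $u_\sigma\to u$ in $C([0,T];V')$. Then \eqref{norm}
and \eqref{gard} give $\limsup\|u_\sigma\|_{L^p(Q)}\le\|u\|_{L^p(Q)}$, which
implies strong convergence in $L^p(Q)$.

By \eqref{smooth} and the definition of the subdifferential,
\[
 \varphi_\sigma(u_\sigma(t))\le\varphi_\sigma(z)+C_\tau\|u_\sigma(t)-z\|_*
 \quad\text{for }t\in[\tau,T],\ z\in C_c^\infty(\Omega),
\]
where $C_\tau$ depends on the data but not on $\sigma$ or $z$. Let
$t_\sigma\to t$ in $[\tau,T]$. Since $\varphi_\sigma(z)\to\varphi_0(z)$, letting
$z\to u(t)$ in $\mathcal E_0$ (Lemma~\ref{l:dens}) gives
$\limsup\varphi_\sigma(u_\sigma(t_\sigma))\le\varphi_0(u(t))$. On the other
hand, $\varphi_\sigma\ge\varphi_0$ and $\varphi_0$ is lower semicontinuous.
Therefore
\[
 \|u_\sigma(t_\sigma)\|_p\to\|u(t)\|_p,\qquad
 \EE_\sigma(u_\sigma(t_\sigma))\to\EE_0(u(t)).
\]
The first relation yields convergence in $C([\tau,T];L^p(\Omega))$. The second
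one and \eqref{energy} yield convergence of the norms of $w_\sigma$ in
$L^2(\tau,T;V)$. As $w_\sigma=-\As^{-1}\partial_tu_\sigma$ converges weakly to
$w$ in that space, it converges strongly.

If the initial energies are bounded, then \eqref{energy} and \eqref{gard} bound
$u_\sigma$ in $L^\infty(0,T;L^p(\Omega))$ and $w_\sigma$ in $L^2(0,T;V)$. The
last assertions follow. \qed

\subsection{Interior estimates for the limit problem}
Let $p>2$. To make better use of \eqref{split}, we need more regularity than
\eqref{basic}. We set
\[
 \gamma_0=\frac{2s}{p-2},\qquad P=(1-\Delta)^s,\qquad
 Z_\varrho=B_\varrho\times(2-\varrho,2).
\]
In this subsection time ranges over $(0,2)$, and $\|\cdot\|_{-s}$ is the norm
of $L^2(0,2;H^{-s}(\RN))$. We begin with a linear estimate.

\begin{lemma}\label{l:lin}
Let $a$ be measurable with $0\le a\le p-1$, and let $y\in L^2(\RN\times(0,2))$
solve
\[
 \partial_ty+P(ay)=F_1+F_2,\qquad y(0)=0 .
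\]
Let $B\subset B_2$ be a ball and $\phi\in C_c^\infty(B)$, with $0\le\phi\le1$.
Then, for every $A>0$,
\[
 \iint\phi\min\{A|y|,ay^2\}\le
 CA\big(\|F_1\|_{L^2(B\times(0,2))}+\|P\phi\|_2\|F_1\|_{-s}\big)+C\|F_2\|_{-s}^2 .
\]
In particular, $\iint\phi\,ay^2\le C\|F_1+F_2\|_{-s}^2$.
\end{lemma}
\begin{proof}
We may suppose that the right hand side is finite. By mollifying $F_1$ and
moving the error into $F_2$, we may also suppose that
$F_1\in L^2(\RN\times(0,2))$. Fix $\eps\in(0,1)$ and put $b=a+\eps$. Let
$J_n=(I+P/n)^{-1}$ and $P_n=n(I-J_n)$, so that $P_n^{-1}=P^{-1}+1/n$. The
operator $J_n$ preserves positivity, because $e^{-tP}$ is subordinated to
$e^{-t(1-\Delta)}$.

Let $y^n$ solve the ordinary differential equation
$\partial_ty^n+P_n(by^n)=F_1$ in $L^2(\RN)$, with $y^n(0)=0$. Testing by
$P_n^{-1}y^n$ gives
\[
 \iint b\,|y^n|^2\le C\big(\|F_1\|_{-s}^2+n^{-1}\|F_1\|_2^2\big).
\]
Positivity of $J_n$ gives $\partial_t|y^n|+P_n(b|y^n|)\le|F_1|$. We test this
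by $\phi$ and use $\|P_n\phi\|_2\le\|P\phi\|_2$. Then a weak $L^2$ limit $y_1$
of $y^n$ solves $\partial_ty_1+P(by_1)=F_1$, $y_1(0)=0$, and satisfies
\[
 \iint\phi|y_1|\le C\big(\|F_1\|_{L^2(B\times(0,2))}+\|P\phi\|_2\|F_1\|_{-s}\big).
\]
The difference $y_2=y-y_1$ solves $\partial_ty_2+P(by_2)=F_2+\eps Py$. The chain
rule in the Hilbert triple $L^2\subset H^{-s}\subset H^{-2s}$ allows us to test
by $P^{-1}y_2$. We obtain
\[
 \iint ay_2^2\le C\|F_2\|_{-s}^2+C\eps\|y\|_2^2 .
\]
At each point $|y|\le2\max\{|y_1|,|y_2|\}$, so
$\min\{A|y|,ay^2\}\le2A|y_1|+4ay_2^2$. Letting $\eps\to0$ proves the first
claim. For the second, put the whole source in $F_2$ and let $A\to\infty$.
\end{proof}

\begin{propo}\label{p:reg}
Let $u$ solve $(P_0)$, with $|u_0|\le1$, in a smooth bounded open set containing
$B_8$. If $0<\gamma\le\gamma_0$ and $\gamma<p'/2$, then
\begin{equation}\label{reg1}
 \|D_hu\|_{L^2(Z_1)}\le C|h|^\gamma .
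\end{equation}
If $p=4$ and $s<1/2$, then also
\begin{equation}\label{reg2}
 \int_{|h|<1}\|D_hu\|_{L^2(Z_1)}^2K_s(h)\dd h\le C .
\end{equation}
The constants depend only on $N,s,p,\gamma$.
\end{propo}
\begin{proof}
\emph{Step 1: localization.} Fix $\psi\in C_c^\infty(B_8)$ with $0\le\psi\le1$
and $\psi=1$ in $B_6$. We test the equation by $\psi^2w$. The time derivative
produces $\frac1p\frac{\rm d}{{\rm d}t}\int\psi^2|u|^p$, as one sees by applying
the convexity of $|u|^p$ to forward and backward time differences. Since
$|w|\le1$, we have
$\langle\As w,\psi^2w\rangle\ge[\psi w]_s^2-[\psi]_s^2$. Thus $w_1=\psi w$ is
bounded in $L^2(0,2;H^s)$. In $B_4\times(0,2)$ we have
\[
 \partial_tu+Pw_1=G:=\big(P-(-\Delta)^s\big)w_1-(-\Delta)^s(w-w_1).
\]
The symbol of $P-(-\Delta)^s$ is $O(\langle\xi\rangle^{2s-2})$, while $w-w_1$
is bounded and vanishes in $B_6$. Hence $G$ is bounded in $L^2(0,2;H^1(B_4))$.

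Let $1\le\varrho<\varrho'\le2$, and let $\varrho_1<\varrho_2$ divide
$[\varrho,\varrho']$ into three equal parts. We write $\lesssim$ for
inequalities with a constant $C(\varrho'-\varrho)^{-n}$, where $C$ and $n$
depend only on $N,s,p,\gamma$. Take standard cutoffs
$\phi\in C_c^\infty(B_{\varrho_1})$ and $\zeta\in C_c^\infty(B_{\varrho'})$,
equal to $1$ in $B_\varrho$ and in $B_{\varrho_2}$ respectively. Take also a
cutoff $\eta(t)$ equal to $0$ for $t\le2-\varrho'$ and to $1$ for
$t\ge2-\varrho$. For $|h|\le1$ define
\[
 y=\eta\zeta D_hu,\qquad g=\eta'\zeta u,\qquad
 a=\int_0^1\beta'(u+\lambda D_hu)\dd\lambda .
\]
Then $c(|u|+|u(\cdot+h)|)^{p-2}\le a\le p-1$ and $ay=\eta\zeta D_hw_1$.
Consequently, in all of $\RN$,
\begin{gather}
 \partial_ty+P(ay)=D_hg+R,\qquad y(0)=0,\label{yeq}\\
 R=\eta[P,\zeta]D_hw_1+\eta\zeta D_hG-\eta'u(\cdot+h)D_h\zeta .\nonumber
\end{gather}
We claim that
\begin{equation}\label{Rest}
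 \|R\|_{-s}+\|R\|_{L^2(B_{\varrho_1}\times(0,2))}\lesssim|h| .
\end{equation}
The last two terms of $R$ are $\lesssim|h|$ in $L^2$. The commutator
$[P,\zeta]$ has order $2s-1$, so it maps $H^{s-1}$ to $H^{-s}$ with norm
$\lesssim1$, and $\|D_hw_1\|_{H^{s-1}}\le|h|\,\|w_1\|_{H^s}$. Finally, for
$x\in B_{\varrho_1}$,
\[
 [P,\zeta]D_hw_1(x)=-\int k(x-x')\big(1-\zeta(x')\big)D_hw_1(x')\dd x' ,
\]
where the kernel $k$ of $P$ satisfies $|\nabla^jk(x)|\le C|x|^{-N-2s-j}$ for
$j=0,1$. Moving the difference from $w_1$ to the other factor shows that this
expression is $\lesssim|h|$. This proves \eqref{Rest}. We also note that
\begin{equation}\label{gest}
 \|g\|_2\lesssim1,\qquad \|D_hg\|_2\lesssim\|D_hu\|_{L^2(Z_{\varrho'})}+|h| .
\end{equation}

\emph{Step 2: splitting the source.} For $\eps\in(0,1/2)$ set
\[
 Y(\varrho)=1+\sup_{|h|\le1}\max\{|h|,\eps\}^{-\gamma}\|D_hu\|_{L^2(Z_\varrho)}
 \le C\eps^{-\gamma}.
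\]
Fix $h$, and write $r=\max\{|h|,\eps\}$ and $Y=Y(\varrho')$. The assumptions on
$\gamma$ can be written as
\[
 p\gamma\le2s+2\gamma,\qquad p\gamma-2<(p-2)(1-\gamma),
\]
and they imply $\gamma<1$. We can therefore choose $\nu\in(0,1)$ such that
\begin{equation}\label{nu}
 p\gamma-2<2\nu<(p-2)(1-\gamma).
\end{equation}
We show that for every $K\ge1$ the source in \eqref{yeq} can be written as
$F_1+F_2$ with
\begin{equation}\label{F12}
 \|F_1\|_{-s}+\|F_1\|_{L^2(B_{\varrho_1}\times(0,2))}\lesssim r^\gamma K^{\gamma-1}Y,
 \qquad \|F_2\|_{-s}^2\lesssim r^{p\gamma}K^{2\nu}Y^2 .
\end{equation}

Suppose first that $\ell:=Kr\le1$. Take $F_1=R+D_h(\rho_\ell*g)$ and
$F_2=D_h(g-\rho_\ell*g)$. By \eqref{gest},
$\|\nabla\rho_\ell*g\|_2\lesssim\ell^{\gamma-1}Y$, which together with
\eqref{Rest} gives the first bound. By \eqref{tail} and \eqref{gest},
$\iint_{|\xi|\ge1/z}|\hat g|^2\lesssim z^{2\gamma}Y^2$ for $z\ge r$. We
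decompose the frequency space into $\{|\xi|\ge1/r\}$, dyadic shells
$|\xi|\sim1/z$, and the unit ball. Summing over $z=2^jr\in[r,1]$, we get
\begin{align*}
 \|F_2\|_{-s}^2
 &\lesssim Y^2\sum_z(r/z)^2\min\{1,\ell/z\}^2z^{2s+2\gamma}\\
 &\le Y^2r^{p\gamma}\sum_z(z/r)^{2\nu}\min\{1,\ell/z\}^2
 \le CY^2r^{p\gamma}K^{2\nu}.
\end{align*}
If $Kr>1$, take $F_1=0$. The same computation without the factor
$\min\{1,\ell/z\}^2$ gives $\|F_2\|_{-s}^2\lesssim r^{p\gamma-2\nu}Y^2+r^2$.
By \eqref{nu}, this again implies \eqref{F12}.

\emph{Step 3: proof of \eqref{reg1}.} Let $m(\lambda)$ be the measure of the
subset of $Z_\varrho$ where $|D_hu|>\lambda r^\gamma$. On that set, with
$A=(\lambda r^\gamma)^{p-1}$, we have
$\min\{A|y|,ay^2\}\ge c(\lambda r^\gamma)^p$. Lemma~\ref{l:lin} and
\eqref{F12} give
\[
 m(\lambda)\lesssim\lambda^{-1}K^{\gamma-1}Y+\lambda^{-p}K^{2\nu}Y^2
 \quad\text{for all }K\ge1 .
\]
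By \eqref{nu} there is $b$ with $1/(1-\gamma)<b<(p-2)/(2\nu)$. Taking
$K=\lambda^b$, we find $q>2$ such that $m(\lambda)\lesssim Y^2\lambda^{-q}$ for
$\lambda\ge1$. We use this for $\lambda\ge Y^{2/q}$, and $m\le|Z_2|$ otherwise.
Then
\[
 r^{-2\gamma}\|D_hu\|_{L^2(Z_\varrho)}^2=2\int_0^\infty\lambda\,m(\lambda)\dd\lambda
 \lesssim Y^{4/q}.
\]
Thus $Y(\varrho)\lesssim Y(\varrho')^{2/q}$. The bounded sequence
$Y_j=Y(2-2^{-j})$ therefore satisfies
$\log Y_j\le C(j+1)+\frac2q\log Y_{j+1}$. Iterating, we get $Y_0\le C$
independently of $\eps$, and \eqref{reg1} follows.

\emph{Step 4: proof of \eqref{reg2}.} Let $p=4$ and $s<1/2$, and set
\[
 H(\varrho)=1+\int_{\eps<|h|<1}\|D_hu\|_{L^2(Z_\varrho)}^2K_s(h)\dd h .
\]
Write $u^h=u(\cdot+h)$. Lemma~\ref{l:lin} and \eqref{Rest} give
\[
 E(h):=\iint_{Z_\varrho}(|u|+|u^h|)^2|D_hu|^2\lesssim\|D_hg\|_{-s}^2+|h|^2 .
\]
For $0<\theta<2$, the integral
$\int_{\eps<|h|<1}|e^{ih\cdot\xi}-1|^2|h|^{-N-\theta}\dd h$ is at most
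$C\min\{|\xi|,1/\eps\}^\theta$, and it is comparable to this quantity when
$|\xi|\ge2$. Using this with $\theta=4s$, then with $\theta=2s$, and recalling
\eqref{gest}, we obtain
\[
 \int_{\eps<|h|<1}\frac{E(h)}{|h|^{N+4s}}\dd h
 \lesssim1+\iint\min\{|\xi|,1/\eps\}^{2s}|\hat g|^2\lesssim H(\varrho').
\]
For every $K>0$ we have the pointwise inequality
\[
 |D_hu|^2\le\frac{(|u|+|u^h|)^2|D_hu|^2}{K^2|h|^{2s}}
 +2u^21_{\{|u|\le K|h|^s\}}+2|u^h|^21_{\{|u^h|\le K|h|^s\}} .
\]
Moreover, $\int v^21_{\{|v|\le K|h|^s\}}K_s(h)\dd h\le CK^2$ for every real
number $v$. After a translation in the last term, we conclude that
$H(\varrho)\lesssim K^{-2}H(\varrho')+K^2$. Optimizing in $K$ gives
$H(\varrho)\lesssim H(\varrho')^{1/2}$. The iteration of Step 3 then bounds
$H(1)$ independently of $\eps$.
\end{proof}

We call a cylinder $Z=B_r(x_0)\times(t_0,t_0+r^{2s})$ \emph{admissible} if
$d(x_0)\ge8r$ and $t_0\ge r^{2s}$. The equation and the bound $|u|\le1$ are
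invariant under translations and under $(x,t)\mapsto(rx,r^{2s}t)$. So, for the
solution $u$ of \S\ref{ss:err} and every admissible $Z$, estimate \eqref{reg1}
becomes
\begin{equation}\label{scaled}
 \iint_Z|D_hu|^2\le C|Z|\min\{1,|h|/r\}^{2\gamma}\quad\text{for all }h\in\RN .
\end{equation}

\subsection{Proof of the upper bounds in Theorem \ref{th:rate}}
We keep the notation of \S\ref{ss:err}. The case $p\le2$ is \eqref{fast}.

\smallskip
{\bf Case $s<1/2$, $2<p\le4$.} If $p=4$, put $\gamma=s$. If $p<4$, choose
$s<\gamma<\min\{\gamma_0,2s,1/2\}$. Let $U(x,t)=\int|D_hu|^2K_\gamma(h)\dd h$.
The mean of $U$ on an admissible cylinder of radius $r$ is at most
$Cr^{-2\gamma}$. This follows from \eqref{reg2} by scaling if $p=4$, and from
\eqref{scaled} with a slightly larger exponent if $p<4$.

Given $t\in(0,T]$, let $r(x)=\frac18\min\{d(x),(t/2)^{1/(2s)}\}$. Cover $\Omega$
by balls $B_{r(x)}(x)$ with bounded overlap. For each ball, cover $(t/2,t)$ by
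consecutive intervals of length $r(x)^{2s}$. The resulting cylinders are
admissible. Since $2\gamma<1$, \eqref{layer} gives
\[
 \int_{t/2}^t[u]_\gamma^2\le C\int_{t/2}^t\int_\Omega U
 \le Ct\int_\Omega r(x)^{-2\gamma}\dd x\le Ct^{1-\gamma/s}.
\]
We apply H\"older's inequality in time and sum over $t=2^{-j}T$. This shows that
$u$ is bounded in $L^1(0,T;H^\gamma)$ if $p<4$, and in $L^{4/3}(0,T;H^s)$ if
$p=4$.

If $p<4$, then $[f]_s\le C\sigma\|u\|_{H^\gamma}$ for small $\sigma$. By
\eqref{cut2} and \eqref{fq}, $\|1_\Omega f\|_{L^1(0,T;V)}\le C\sigma$. Then
\eqref{split} with $f_2=0$ gives $X\le C\sigma$.

If $p=4$, take $\ell=\sigma^{1/s}$ and $f_1=1_\Omega M_\sigma(\rho_\ell*u)$.
The function $\rho_\ell*u$ also satisfies \eqref{basic}. So \eqref{cut2},
\eqref{symb} and Lemma~\ref{l:M} give $\|f_1\|_{L^1(0,T;V)}\le C\bs$. Since
$\|D_hu\|_{L^{4/3}(\Pi)}\le C|h|^s$, Lemma~\ref{l:M} applies to
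$u-\rho_\ell*u$ with $A=C\ell^s=C\sigma$. It gives
$\|f_2\|_{L^{4/3}(Q)}\le C\sigma\bs$. By \eqref{split}, $X\le C\bs$.

\smallskip
{\bf Remaining cases: $p>p_s$, or $s\ge1/2$ and $2<p\le p_s$.} Here we mollify
$u$ at a scale that depends on the distance to the parabolic boundary.

\emph{Step 1: choice of the exponent.} Put
\[
 \vartheta=2-p'=\frac{p-2}{p-1},\qquad
 b(\gamma)=\frac{2sp'\gamma}{2s-\vartheta\gamma},\qquad
 \gamma_1=\Big(p'+\frac\vartheta{2s}\Big)^{-1}.
\]
The function $b$ is increasing on $(0,2s/\vartheta)$, and
\[
 b(s)=2s,\qquad b(\gamma_1)=1,\qquad b(\gamma_0)=\frac{2sp}{(p-2)^2}.
\]
The condition $p>p_s$ is equivalent to $b(\gamma_0)<\kappa$. We choose
$\gamma=\min\{\gamma_0,\gamma_1\}$ and write $b=b(\gamma)$. Then
$\gamma=\gamma_0$ and $b<\kappa$ if $p>p_s$, whereas $b=\kappa=1$ in case (iii).
In both situations $\gamma\le s$, with equality only in case (iii) with $s=1/2$.

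We check that $\gamma<p'/2$. If $p\ge3+\sqrt5$, then
$\gamma_0<2/(p-2)\le p'/2$. Otherwise $p'>\sqrt5-1$, and
$\gamma_1<2/(p'+2)<p'/2$. Hence \eqref{scaled} holds with this $\gamma$.

\emph{Step 2: decomposition.} For $r=1,\frac12,\frac14,\dots$ let
$\psi_r=\chi_r(x)1_{\{t>r^{2s}\}}$. Put $u_{(1)}=\psi_1u$ and
$u_{(r)}=(\psi_r-\psi_{2r})u$ for $r<1$, so that $u=\sum_ru_{(r)}$. For $r<1$,
$u_{(r)}$ is supported where $r\le\min\{d,t^{1/(2s)}\}\le4r$. By \eqref{layer},
the support in $\Pi$ of each of these cutoffs can be covered by admissible
cylinders of radius $r/8$ and total measure at most $Cr^\kappa$. The cutoff is
$C/r$-Lipschitz in $x$. Therefore \eqref{scaled} and H\"older's inequality give,
for $q\in\{2,p'\}$,
\begin{equation}\label{pieces}
 \|u_{(r)}\|_{L^q(\Pi)}\le Cr^{\kappa/q},\qquad
 \|D_hu_{(r)}\|_{L^q(\Pi)}\le Cr^{\kappa/q}\min\{1,|h|/r\}^\gamma .
\end{equation}

Choose a dyadic $\delta$ comparable to $\bs^{\vartheta/(2s)}$. For dyadic
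$r\in[\delta,1]$ define
\[
 \ell_r=r(\delta/r)^{2s/(2s-\vartheta\gamma)},\qquad
 v_r=\rho_{\ell_r}*u_{(r)},\qquad T_r=\bs^{p'}r^\kappa(\delta/r)^b .
\]
Then $\delta^2\le\ell_r\le r$. The scale $\ell_r$ is chosen so that
\begin{equation}\label{balance}
 \bs^{p'}r^\kappa(\ell_r/r)^{p'\gamma}=T_r,\qquad
 \bs^2r^\kappa\ell_r^{-2s}(\ell_r/r)^{2\gamma}\le CT_r .
\end{equation}
By \eqref{symb}, \eqref{tail}, \eqref{pieces} and \eqref{balance}, summing over
dyadic $z$, we have
\begin{equation}\label{lowpart}
 \int_0^T[M_\sigma v_r]_s^2
 \le C\bs^2r^\kappa\sum_{z\le r}z^{-2s}\min\{1,z/\ell_r\}^2(z/r)^{2\gamma}
 \le CT_r
\end{equation}
if $\gamma<s$. If $\gamma=s$, there is an additional factor $|\log\sigma|$.
Next, Lemma~\ref{l:M} with $\ell=\ell_r$ and
$A=Cr^{\kappa/p'}(\ell_r/r)^\gamma$ gives
\begin{equation}\label{highpart}
 \|M_\sigma(u_{(r)}-v_r)\|_{L^{p'}(Q)}^{p'}\le CT_r .
\end{equation}
By \eqref{pieces}, the sum $\sum_{r<\delta}u_{(r)}$ satisfies the assumptions of
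the same lemma with $\ell=\delta$, $A=C\delta^{\kappa/p'}$ and any
$\theta<\min\{\gamma,\kappa/p'\}$. Hence
\begin{equation}\label{rest}
 \Big\|M_\sigma\sum_{r<\delta}u_{(r)}\Big\|_{L^{p'}(Q)}^{p'}\le CT_\delta .
\end{equation}

\emph{Step 3: conclusion.} Let $v=\sum_{r\ge\delta}v_r$. The supports of the
$v_r$ have bounded overlap, so $|v|\le C$ and $|\nabla v|\le C\delta^{-2}$. By
Lemma~\ref{l:M}, $|M_\sigma v|\le C\bs$ in $Q$. We use \eqref{split} with
\[
 f_1=\chi_\delta M_\sigma v,\qquad
 f_2=(1-\chi_\delta)M_\sigma v+M_\sigma(u-v).
\]
Note that $\bs^2\delta^{\kappa-2s}\le CT_\delta$ and
$\bs^{p'}\delta\le T_\delta$. So \eqref{cut1}, \eqref{layer} and
\eqref{lowpart}-\eqref{rest} yield
\[
 X^2\le C\Big(\sum_{r\ge\delta}T_r^{1/2}\Big)^2
 +C\Big(\sum_{r\ge\delta}T_r^{1/p'}\Big)^{p'}+CT_\delta|\log\sigma| ,
\]
with an additional factor $|\log\sigma|$ in the first term if $\gamma=s$.

If $p>p_s$, then $T_r=T_1r^{\kappa-b}$ with $\kappa>b$. Thus
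\[
 X^2\le CT_1\le C\bs^{\,p'+\vartheta p/(p-2)^2}=C\bs^{\,p/(p-2)} .
\]
In case (iii) there are $O(|\log\sigma|)$ terms, all equal to
$\bs^{p'}\delta\le C\bs^{\,p'+\vartheta/(2s)}=C\bs^{\,2\alpha}$. Hence
$X\le C\bs^{\,\alpha}|\log\sigma|^{3/2}\le C\sigma^\alpha|\log\sigma|^3$. \qed

\section{Optimality of the rates}\label{s:low}

\subsection{Oscillating data}
The next result gives the lower bounds in (i) and (ii), and the one in (iii)
when $s=1/2$. In this subsection, constants may depend on $\Omega$.

\begin{propo}\label{p:low}
For small $\sigma$ we have $\RO(\sigma)\ge c\sigma$. If $p>2$, we also have
$\RO(\sigma)\ge c\,\bs^{\,p/(2(p-2))}$.
\end{propo}
\begin{proof}
Fix a nonzero $\zeta\in C_c^\infty(\Omega)$ with $|\zeta|\le1$, and put
$\phi=\zeta\cos(\lambda x_1)$. Since $\hat\zeta$ decays rapidly, for large
$\lambda$ we have
\[
 \|\phi\|_2\ge c,\qquad\|\phi\|_V\le C\lambda^s,\qquad
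 \|\phi\|_*\le C\lambda^{-s},\qquad
 \int\frac{|\hat\phi|^2}{\mu_\sigma}\le\frac C{\sigma\log\lambda}.
\]
Take $u_0=A\phi$ with $0<A\le1$, and use the notation of \S\ref{ss:err}. Let
$\eps\in(0,1)$ be a small constant, and let $\tau\in(0,T]$ satisfy
$\tau A^{p-2}\le\eps^2\lambda^{-2s}$. By \eqref{energy}, for $t\le\tau$,
\[
 \|u(t)-u_0\|_*\le\int_0^\tau\|w\|_V\le C(\tau A^p)^{1/2}\le C\eps A\lambda^{-s}.
\]
We subtract the identities \eqref{norm} for $u_\sigma$ and for $u$. The
convexity of $\|\cdot\|_*^2$ and of $\|\cdot\|_p^p$ gives
\begin{equation}\label{lowkey}
 \int_0^\tau q_\sigma(u_\sigma)
 \le X\Big(\|u(\tau)\|_*+p\int_0^\tau\|w\|_V\Big)\le CXA\lambda^{-s}.
\end{equation}

Suppose that $X\le\eps A\lambda^{-s}$. Then
$\|u_\sigma(t)-u_0\|_*\le C\eps A\lambda^{-s}$ on $[0,\tau]$. Fixing $\eps$ small
enough, we get $\int u_\sigma(t)\phi\ge cA$. By the Cauchy-Schwarz inequality
and \eqref{gard},
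\[
 q_\sigma(u_\sigma(t))\ge cA^2\sigma\log\lambda-C\sigma A^2\lambda^{-2s}
 \ge\frac c2A^2\sigma\log\lambda
\]
for $\lambda\ge\lambda_0$, where $\lambda_0$ does not depend on $\sigma$, $A$ or
$\tau$. In view of \eqref{lowkey}, we conclude that in any case
\[
 X\ge c\min\big\{A\lambda^{-s},\ \tau A\lambda^s\sigma\log\lambda\big\}.
\]
The first bound follows by taking $A=1$, $\lambda=\lambda_0$ and
$\tau=\min\{T,\eps^2\lambda_0^{-2s}\}$. The second follows by taking
$A=\bs^{1/(p-2)}$, $\lambda=\bs^{-1/(2s)}$ and $\tau=\min\{T,\eps^2\}$.
\end{proof}

\subsection{A separable solution}
To produce a boundary layer, we look for a solution of \eqref{pme} that stays
almost zero in a region where $M_\sigma u$ has size $\sigma$. Away from the
support of $u$, the source $-(-\Delta)^s\beta(u)$ is an integral of $\beta(u)$,
whereas $M_\sigma u$ is an integral of $u$. Since $\beta$ is nonlinear, the
first can be cancelled to high order without cancelling the second.

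\begin{lemma}\label{l:profile}
Let $p>2$ and $k\in\mathbb N$. There are a finite union
$\Omega'\subset\{1<|x|<2\}$ of open balls with disjoint closures, and a H\"older
continuous function $\Phi$ vanishing outside $\Omega'$, such that $|\Phi|\le1$,
$\beta(\Phi)\in H^s(\RN)$, $|\Phi|^{2-p}\in L^1(\Omega')$, and
\begin{gather*}
 (-\Delta)^s\beta(\Phi)=\Phi\ \text{ in }\Omega',\qquad
 |(-\Delta)^s\beta(\Phi)(x)|\le C|x|^k\ \text{ in }B_{1/2},\\
 \int\Phi(y)|y|^{-N}\dd y>0 .
\end{gather*}
\end{lemma}
\begin{proof}
\emph{Step 1: centers and weights.} For $1<|y|<2$, let $J(y)$ be the Taylor
polynomial of degree $k$ of $K_s(\cdot-y)$ at the origin. Let $\mathcal J$ be
the span of all the $J(y)$, and pick a basis $J(y_1),\dots,J(y_l)$. Put
$\nu=(N+\gamma_0)/(N+\gamma_0+2s)\in(0,1)$. We claim that there are further
distinct points $y_{l+1},\dots,y_n$ and nonzero numbers $c_i^0$ such that
\begin{equation}\label{weights}
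 \sum_{i=1}^nc_i^0J(y_i)=0,\qquad
 \sum_{i=1}^n\sign(c_i^0)|c_i^0|^\nu|y_i|^{-N}>0 .
\end{equation}
Indeed, take $y_{l+i}$ close to $y_i$ for $i\le l$. Expanding
$\sum_{i\le l}J(y_{l+i})$ in the basis gives a linear relation with no zero
coefficient. Add one more point $y_n$ with a small coefficient $t>0$, and
restore the relation by changing the first $l$ coefficients by $O(t)$. The
second sum in \eqref{weights} changes by $t^\nu|y_n|^{-N}+O(t)$, so it is
nonzero for small $t$. If it is negative, reverse all signs.

\emph{Step 2: one ball.} Let $\GG$ be the Green operator of $(-\Delta)^s$ in
$B_1$. It preserves order and maps $L^\infty(B_1)$ into
$H^s(\RN)\cap C^s(\RN)$, and $\Theta:=\GG1$ is a positive multiple of
$(1-|x|^2)_+^s$; see \cite{RS}. By Hopf's lemma \cite{GrS},
$\GG(\Theta^{1/(p-1)})\ge c\Theta$. Consider the functions on $B_1$ lying
between two positive multiples of $\Theta$, with Thompson's complete metric
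$\|\log(U/\tilde U)\|_\infty$ \cite{T}. By monotonicity and homogeneity,
$\mathcal TU=\GG(U^{1/(p-1)})$ is a contraction of this space, with constant
$1/(p-1)$. Call $\bar U$ its fixed point.

\emph{Step 3: several small balls.} Let $\mathbf c=(c_i)$ range over a small
compact neighborhood of $\mathbf c^0=(c_i^0)$, and put
$r_i=|c_i|^{1/(N+\gamma_0+2s)}$. For small $\eps$ we take
$\Omega'=\bigcup_iB_{\eps r_i}(y_i)$ and look for $\Phi$ in the form
\[
 \beta(\Phi)(x)=\sum_i\sign(c_i)(\eps r_i)^{\gamma_0+2s}\,
 U_i\Big(\frac{x-y_i}{\eps r_i}\Big).
\]
Since $(p-1)\gamma_0=\gamma_0+2s$, the equation in $\Omega'$ is equivalent to
\begin{gather}
 U_i=\mathcal TU_i+\eps^{N+2s}\sum_{j\ne i}\GG(T_{ij}U_j),\label{fix}\\
 T_{ij}U(z)=C(s)\sign(c_i)\,r_i^{-\gamma_0}c_j
 \int_{B_1}U(z')K_s\big(y_i-y_j+\eps(r_iz-r_jz')\big)\dd z' .\nonumber
\end{gather}
The kernels are bounded and Lipschitz in $\mathbf c$, uniformly for small
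$\eps$. In particular, $|\GG(T_{ij}U)|\le C\|U\|_\infty\Theta$.

On the closed unit ball around $(\bar U,\dots,\bar U)$ we have
$\mathcal TU_i\ge c\Theta$. There, the logarithm of the right hand side of
\eqref{fix} differs from $\log\mathcal TU_i$ by a term whose size and Lipschitz
constant are $O(\eps^{N+2s})$. So, for small $\eps$, \eqref{fix} defines a
contraction of this ball. Its fixed point depends continuously on $\mathbf c$,
and $U_i\to\bar U$ as $\eps\to0$, uniformly in $\mathbf c$.

\emph{Step 4: cancellation.} The Taylor polynomial of
$(-\Delta)^s\beta(\Phi)$ at the origin is a multiple of
\[
 J_\eps(\mathbf c)=\sum_ic_i\int_{B_1}U_i(z)J(y_i+\eps r_iz)\dd z\in\mathcal J .
\]
The continuous maps $J_\eps$ converge uniformly to
$(\int\bar U)\sum_ic_iJ(y_i)$. Keep $c_i=c_i^0$ for $i>l$. As a function of
$(c_1,\dots,c_l)$, the limit is an affine bijection onto $\mathcal J$ that
vanishes at $\mathbf c^0$. By Brouwer's theorem, $J_\eps$ has zeros
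$\mathbf c^\eps\to\mathbf c^0$. For this choice of $\mathbf c$, the bound in
$B_{1/2}$ holds. Moreover, by \eqref{weights},
\[
 \eps^{-N-\gamma_0}\int\Phi(y)|y|^{-N}\dd y\ \longrightarrow\
 \Big(\int\bar U^{1/(p-1)}\Big)\sum_i\sign(c_i^0)|c_i^0|^\nu|y_i|^{-N}>0 .
\]
We fix $\eps$ so small that the integral is positive and $|\Phi|\le1$. Finally,
$|\Phi|^{2-p}\le C\operatorname{dist}(\cdot,\partial\Omega')^{-s(p-2)/(p-1)}$,
which is integrable in $\Omega'$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{th:rate} (iii)}
By Proposition~\ref{p:low} we may assume that $s>1/2$, so that $\alpha<1$. We
may also assume that $\omega<1-\alpha$. Put $\delta_0=\sigma^{\vartheta/(2s)}$,
where again $\vartheta=2-p'$. Then
\begin{equation}\label{d0}
 \sigma^{2\alpha}=\sigma^{p'}\delta_0=\sigma^2\delta_0^{1-2s}.
\end{equation}
Choose $k$ such that
\begin{equation}\label{k}
 \frac{2N}k<\min\Big\{\frac\vartheta{2s},\ \frac\omega4,\ \frac1{p-1}\Big\},
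\end{equation}
and take $\Omega'$ and $\Phi$ from Lemma~\ref{l:profile}. Let
\[
 \varrho=\sigma^{2/k},\qquad\Omega=\Omega'\cup B_\varrho,\qquad u_0=\Phi .
\]
For small $\sigma$, these sets belong to one class $\OL$, and
$8\delta_0\le\varrho\le1/4$. Below, constants may depend on $\Phi$, but not on
$\sigma$. We assume that $\RO(\sigma)\le\sigma^{\alpha+\omega}$ and derive a
contradiction for small $\sigma$.

\emph{Step 1: an approximate solution.} Let
$\lambda(t)=(1+(p-2)t)^{-1/(p-2)}$ and $\bar u=\lambda\Phi$. Since
$\lambda'=-\lambda^{p-1}$,
\[
 \partial_t\bar u+\As\beta(\bar u)=F:=\lambda^{p-1}1_{B_\varrho}(-\Delta)^s\beta(\Phi),
 \qquad|F|\le C\varrho^k=C\sigma^2 .
\]
By monotonicity, $\|S_0(t)\Phi-\bar u(t)\|_*\le C\sigma^2$ on $[0,T]$. Define
$e,f,X,\DD$ as in \S\ref{ss:err}, with $\bar u$ in place of $u$. Then
$X\le C\sigma^{\alpha+\omega}$, and \eqref{err} holds with an additional term
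$C\sigma^4$ due to $F$.

By Lemma~\ref{l:M}, $|f|\le C\sigma$ in $Q$. In $B_{1/2}$ we have
$f=-\lambda\,C(\sigma)\,K_\sigma*\Phi$. Hence $|f|+|\nabla f|\le C\sigma$ there.
By the last property in Lemma~\ref{l:profile}, for small $\sigma$,
\begin{equation}\label{fneg}
 f\le-c\sigma\quad\text{in }B_\varrho\times(0,T).
\end{equation}

\emph{Step 2: the dissipation is small.} By \eqref{mono} and the integrability
of $|\Phi|^{2-p}$, the contribution of $\Omega'$ to the right hand side of
\eqref{err} is at most $C\sigma\DD^{1/2}$. In $B_\varrho$ we write
$f=\chi_\delta f+(1-\chi_\delta)f$, with $\delta=\sigma^\omega\delta_0$. We apply
\eqref{cut1} on the set $B_\varrho$, after multiplying $f$ by a fixed cutoff
supported in $B_{1/2}$. This gives
\[
 \DD\le C\big(\sigma\DD^{1/2}+\sigma\delta^{1/2-s}|\log\sigma|X
 +\sigma\delta^{1/p'}\DD^{1/p}+\sigma^4\big).
\]
By Young's inequality, \eqref{d0} and $s<1$, we infer that
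\begin{equation}\label{small}
 \|e\|_{L^p(Q)}^p\le C\DD
 \le C\sigma^2+C\sigma^{2\alpha}\big(\sigma^{(3/2-s)\omega}|\log\sigma|+\sigma^\omega\big)
 \le C\sigma^{p'+\omega/2}\delta_0 .
\end{equation}

\emph{Step 3: testing in the layer.} Let
$\phi=1_{B_\varrho}(\chi_{\delta_0}-\chi_{2\delta_0})$. Then $0\le\phi\le1$, its
support has measure at most $C\delta_0$, and
$\int\phi\ge c\varrho^{N-1}\delta_0$. At each point $x$ of the support,
$\int_{\RN\setminus\Omega}K_s(x-y)\dd y\ge c\delta_0^{-2s}$. Thus
$\|z\|_{L^2(\operatorname{supp}\phi)}\le C\delta_0^s\|z\|_V$ for $z\in V$. This
and Lemma~\ref{l:M} give
\[
 \|\phi\|_*\le C\delta_0^{s+1/2},\qquad
 \|M_\sigma\phi\|_{L^{p'}(\Omega)}\le C\bs\,\delta_0^{1/p'} .
\]
Since $\bar u=0$ in $B_\varrho$, testing \eqref{chem} by $\phi$ yields
\[
 -\iint_Qf\phi=-\iint_Q\big(w_\sigma-\beta(\bar u)\big)\phi
 +\iint_Q\beta(e)\phi+\iint_Qe\,M_\sigma\phi .
\]
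By \eqref{fneg}, the left hand side is at least
$c\sigma\varrho^{N-1}\delta_0$. On the right, the function
\[
 \int_0^T\big(w_\sigma-\beta(\bar u)\big)\dd t
 =-\As^{-1}\Big(e(T)+\int_0^TF\dd t\Big)
\]
has norm at most $C\sigma^{\alpha+\omega}$ in $V$. By \eqref{d0}, \eqref{small}
and H\"older's inequality, the three terms on the right are bounded,
respectively, by
\[
 C\sigma^{1+\omega}\delta_0,\qquad C\sigma^{1+\omega/(2p')}\delta_0,\qquad
 C\bs\,\sigma^{1/(p-1)}\delta_0 .
\]
Dividing by $\sigma\delta_0$, we arrive at
\[
 \sigma^{2(N-1)/k}\le C\big(\sigma^{\omega/4}+\sigma^{1/(p-1)}|\log\sigma|\big).
\]
By \eqref{k}, this is false for small $\sigma$. The proof of
Theorem~\ref{th:rate} is complete. \qed

\end{document}
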